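\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Int}{\mathop{\mathrm{int}}}

\begin{document}

\title{On the realizability of transitive Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transitive Lie algebroid is shown to be the Almeida-Molino algebroid
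of a transversely complete foliation if and only if its monodromy
group has finite rank. The same condition decides which complete
pseudogroups of local isometries come from Riemannian foliations of
complete manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

The first Lie algebroids known not to be integrable came from
foliation theory. If $\cF$ is a transversely complete foliation of a
connected manifold $N$, its leaf closures form a fiber bundle
$N\to W$, and its transverse vector fields are the sections of a
transitive Lie algebroid $\fb(N,\cF)$ over $W$, the {\em basic} Lie
algebroid. Almeida and Molino \cite{AM} showed that integrability of
this algebroid amounts to developability of the foliation. Moerdijk
and Mr\v{c}un \cite{MM04} interpreted their theorem through
Maurer-Cartan forms with values in a Lie algebroid, and carried it
over to subgroupoids of source-compact Lie groupoids. The obstruction
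is also understood for an abstract transitive Lie algebroid $\fg$. The
center of its isotropy Lie algebra contains a countable subgroup
$\Lambda(\fg)$, the monodromy group, and by the work of Mackenzie
\cite{Mac} and of Crainic and Fernandes \cite{CF},
\begin{equation}\label{eq:int}
\mbox{$\fg$ is integrable if and only if $\Lambda(\fg)$ is discrete.}
\end{equation}

These results do not say how much of the failure of Lie's third
theorem is accounted for by foliations, that is, which transitive Lie
algebroids are basic. We answer this question by proving that
\begin{equation}\label{eq:bas}
\mbox{$\fg$ is basic if and only if $\Lambda(\fg)$ has finite rank}
\end{equation}
(Theorem \ref{theo:alg}). The rank is the dimension of
$\Lambda(\fg)\otimes\QQ$ over $\QQ$. Nothing is assumed about the
base, its fundamental group or the isotropy Lie algebra. The condition
can fail over a compact base: we describe a family $\fg_t$ of Lie
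algebroids over a closed $3$-manifold in which $\fg_t$ is basic
exactly when the real number $t$ is algebraic.

There is a finer question. Haefliger \cite{Hae85,Hae88} abstracted the
transverse structure of a Riemannian foliation of a complete manifold
into the notion of a complete pseudogroup of local isometries, and
Salem extended Molino's structure theory to these pseudogroups
\cite[Appendix D]{Mol88}. We determine which of them come from such
foliations. Again, finiteness of the rank of the monodromy group is
necessary and sufficient (Theorem \ref{theo:psg}). In particular,
Haefliger's class is strictly larger than the one it was modelled on.

The closest earlier results known to us are the realization theorems
of Haefliger and Salem \cite{HS} for simply connected pseudogroups, of
Haefliger and Porto F.~Silva \cite{HP} in the nilpotent case, and the
integrable lifts constructed by Androulidakis and Antonini \cite{AA}
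for certain algebroids with abelian isotropy. They proceed by making a
finitely generated group into a lattice in a larger Lie group. A
monodromy group of finite rank need not be finitely generated, and the
fundamental group of the base need not preserve any lattice, so a
different construction is required. The manifolds it produces are not
compact. Haefliger's realization problem on {\em closed} manifolds
(see \cite{Mei}) is a different question, which we touch only in
Remark \ref{rem:closed}.

In Section \ref{sec:mc} we bound the rank of the monodromy group by
the dimension of the leaf closures, and state the two main theorems.
Section \ref{sec:tow} is independent of Lie algebroids. There we show
that a rational cohomology class of degree two can be killed by a
finite-dimensional fiber bundle to which all symmetries of the class
lift. In Section \ref{sec:comp} we use this bundle to construct
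complete Maurer-Cartan forms with prescribed holonomy group, and show
that this group determines the pseudogroup. The proofs are assembled
in Section \ref{sec:proof}.

\section{Monodromy and Maurer-Cartan forms}\label{sec:mc}

Manifolds are smooth, finite-dimensional, Hausdorff and second
countable. Fiber bundles are smooth and locally trivial, and their
fibers need not be compact. A surjective submersion is a fiber bundle
if and only if it has a complete Ehresmann connection \cite{dH}, so a
composite of fiber bundles is a fiber bundle.

Let $\fg$ be a transitive Lie algebroid over a connected manifold $W$
with base point $w$. We write $\fk$ for the isotropy Lie algebra at
$w$, $V$ for its center, and $K$ for the simply connected Lie group of
$\fk$. The exponential map embeds $V$ as a subgroup of $K$.

A {\em Maurer-Cartan form} on a manifold $N$ is a morphism of Lie
algebroids $\omega\colon T(N)\to\fg$ over some map $p\colon N\to W$
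(compare \cite{MM04}). It is {\em non-singular} if it is surjective on
each fiber. In that case $p$ is a submersion, $\cF=\Ker(\omega)$ is a
foliation, and $\omega$ identifies the normal bundle of $\cF$ with
$p^*\fg$. Sections of $\fg$ then pull back to transverse vector
fields, compatibly with the brackets. If $p$ is onto and each leaf is
dense in a fiber of $p$, every transverse vector field arises in this
way, because its coefficients in a local frame of $\fg$ are constant
on the leaves.

A foliation is {\em transversely complete} if every tangent vector is
a value of a complete vector field whose flow preserves the foliation.
By Molino's theorem \cite{Mol77,Mol88}, such a foliation $\cF$ of a
connected manifold $N$ is the kernel of a non-singular Maurer-Cartan
form over a fiber bundle whose fibers are the leaf closures. The
algebroid in which this form takes its values is $\fb(N,\cF)$. We call
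$\fg$ {\em basic} if it is isomorphic to some $\fb(N,\cF)$.

We need some notions from \cite{CF}. A {\em $\fg$-path} is a
Maurer-Cartan form on $I=[0,1]$. A {\em homotopy} of $\fg$-paths is a
Maurer-Cartan form on $I^2$, with coordinates $(\epsilon,t)$, which
kills $\partial_\epsilon$ along $t=0$ and $t=1$. The homotopy classes
form a groupoid $G(\fg)$ over $W$, whose isotropy group at $w$ we
denote by $G_w$. Only its algebraic structure will be used. The
{\em monodromy group} is
$$ \Lambda(\fg)=\{v\in V \mid
   \mbox{the constant path $v\,dt$ is homotopic to zero}\}\;. $$
By \cite[Section 3]{CF} there is a homomorphism
$\partial\colon\pi_2(W,w)\to K$ with the following property. If a
homotopy leads from the zero path to a path $a$ in $\fk$, and $\gamma$
is the sphere in $W$ which it covers, then $\partial[\gamma]$ is the
element of $K$ obtained by integrating $a$. Thus $\Lambda(\fg)$ embeds
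into the image of $\partial$.

A Maurer-Cartan form $\omega$ on $N$ sends paths to $\fg$-paths and
homotopies to homotopies. For $o\in p^{-1}(w)$ it therefore induces a
homomorphism $\pi_1(N,o)\to G_w$. We call its image the
{\em holonomy group} of $\omega$.

The following bound rests on Gottlieb's argument for splitting off
tori \cite{Got}.

\begin{prop}\label{prop:rank}
If there is a Maurer-Cartan form $\omega\colon T(N)\to\fg$ over a
fiber bundle $N\to W$ with fiber $F$, then the rank of $\Lambda(\fg)$
is at most $\dim F$.
\end{prop}

\begin{proof}
Let $F$ be the fiber over $w$, let $o\in F$, and choose a complete
Ehresmann connection. Let $\gamma\colon I^2\to W$ be a smooth map
sending the boundary to $w$. Transport along the loops
$\gamma(\cdot,t)$ gives diffeomorphisms $\psi_t$ of $F$ with
$\psi_0=\psi_1=\id$. The loop $t\mapsto\psi_t(o)$ represents the image
of $[\gamma]$ under the boundary map
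$\delta\colon\pi_2(W,w)\to\pi_1(F,o)$. Transporting $o$ lifts $\gamma$
to $N$, and the pull-back of $\omega$ along this lift is a homotopy
from zero to the $\fk$-path of that loop. Hence
\begin{equation}\label{eq:fac}
\partial=\hol\circ\delta\;,
\end{equation}
where $\hol\colon\pi_1(F,o)\to K$ is the holonomy of the $\fk$-valued
form $\omega|_F$. It remains to bound the rank of the image of
$\delta$.

Suppose that $k$ elements of this image generate a copy of $\ZZ^k$,
and let $\psi^1,\ldots,\psi^k$ be corresponding loops of
diffeomorphisms. The map
$$ \RR^k/\ZZ^k\longrightarrow F\;,\qquad
   (t_1,\ldots,t_k)\mapsto
   \psi^1_{t_1}\circ\cdots\circ\psi^k_{t_k}(o)\;, $$
lifts to the connected covering space $\hat F$ belonging to this
subgroup. The composite of the lift with the classifying map
$\hat F\to\RR^k/\ZZ^k$ is a homotopy equivalence. So
$H_k(\hat F)\neq0$, and $k\leq\dim F$.
\end{proof}

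Next we describe $\Lambda(\fg)$ as a group of periods. The centers of
the isotropy Lie algebras form an ideal $\fz\subset\fg$, and the
bracket makes $\fz$ a flat vector bundle over $W$. The quotient
$\fg/\fz$ acts faithfully on the kernel of the anchor of $\fg$. It is
thus a subalgebroid of the Atiyah algebroid of a vector bundle, and is
integrable \cite{MM02}. Let $B$ be the source fiber and $J$ the
isotropy group at $w$ of its source-simply connected groupoid. Then
$B$ is simply connected, $B\to W$ is a principal $J$-bundle, and right
translation gives a $J$-invariant Maurer-Cartan form
$\eta\colon T(B)\to\fg/\fz$ which is bijective on each fiber. The unit
at $w$ is the base point of $B$.

Choose a linear splitting $\sigma\colon\fg/\fz\to\fg$. Its curvature
$\sigma[X,Y]-[\sigma X,\sigma Y]$ pulls back along $\eta$ to a closed
invariant $\fz$-valued $2$-form $c$ on $B$. For a map $f\colon N\to B$
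and a $\fz$-valued $1$-form $\alpha$ on $N$, the definition of $c$
gives
\begin{equation}\label{eq:mc}
\mbox{$\sigma\circ f^*\eta+\alpha$ is a Maurer-Cartan form}
\iff d\alpha=f^*c\;.
\end{equation}
Over $B$ we trivialize $\fz$ by parallel transport, and regard these
forms as $V$-valued. An element $g\in J$ acts on $B\times V$ by the
right translation $R_g$ and a linear map $\ell_g$. The invariance of
$c$ reads $R_g^*c=\ell_gc$.

\begin{lem}\label{lem:per}
{\rm (i)} $\Lambda(\fg)$ is the group of periods of $c$ on
$H_2(B;\ZZ)$.

{\rm (ii)} Every element in the kernel of the natural homomorphism
$G_w\to J$ is the class of a constant path in $V$.
\end{lem}

\begin{proof}
The form $\eta$ identifies paths in $B$ from the base point, and their
homotopies, with $\fg/\fz$-paths from $w$ and their homotopies
\cite[Section 1]{CF}. So a $\fg$-path from $w$ is a path in $B$
together with a $V$-valued form $a(t)\,dt$. By (\ref{eq:mc}), a
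homotopy of such paths is a homotopy $f\colon I^2\to B$ with fixed
ends, together with a primitive $\alpha$ of $f^*c$ which kills
$\partial_\epsilon$ for $t=0,1$. Given $f$ and $a$, one such primitive
is
$$ \alpha=\Big(a(t)+\int_0^\epsilon
   f^*c(\partial_\epsilon,\partial_t)\,d\epsilon\Big)\,dt\;. $$
Suppose that $f$ ends at the constant path. By adding
$d(\epsilon u(t))$ to $\alpha$, for a suitable $u\colon I\to V$ with
$u(0)=u(1)=0$, we can make the final $\fg$-path a constant $v\,dt$.
This proves (ii), since $B$ is simply connected. It also shows that
every sphere $f$ in $B$ underlies a homotopy from zero to some
$v\,dt$. Conversely every such homotopy lies over a sphere $f$, and
Stokes' theorem gives $v=\int f^*c$. Now (i) follows from the Hurewicz
theorem.
\end{proof}

We turn to pseudogroups. All pseudogroups $\cH$ will be countably
generated, and will act on a possibly disconnected manifold $T$ with
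connected orbit space $T/\cH$. Equivalence is meant in Haefliger's
sense. The pseudogroup is {\em complete} if any two points of $T$ have
neighbourhoods $U$ and $U'$ such that every germ of $\cH$ with source
in $U$ and target in $U'$ extends to an element of $\cH$ defined on
$U$. A foliation with a complete bundle-like metric has a complete
holonomy pseudogroup of local isometries \cite{Hae88}.

Consider a pseudogroup of local isometries such that
\begin{itemize}
\item[$(*)$] the orbit closures are the fibers of a surjective
submersion $p\colon T\to W$, and the invariant vector fields span
every tangent space.
\end{itemize}
Inner products of invariant vector fields are then functions on $W$.
Hence invariant fields which form a basis at one point do so on an
open set $p^{-1}(U)$, and there every invariant field is a combination
of them with coefficients in $C^\infty(U)$. The invariant vector
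fields are therefore the sections of a transitive Lie algebroid over
$W$. Evaluation defines an invariant Maurer-Cartan form on $T$ with
values in this algebroid, bijective on each fiber.

Let $\cH$ be any complete pseudogroup of local isometries, with
$\dim T=q$. Its lift to the orthonormal frame bundle $\Fr(T)$
preserves a parallelism, and by Salem's theorem
\cite[Appendix D]{Mol88} it satisfies $(*)$, for an $O(q)$-equivariant
submersion $\Fr(T)\to W_0$. We denote the resulting Lie algebroid by
$\fb(\cH)$. Up to isomorphism it depends only on the equivalence class
of $\cH$, since the frame bundles of two invariant metrics are
equivariantly isomorphic. If $W_0$ is disconnected, it has two
components which are exchanged by $O(q)$, and we compute the monodromy
group on either one.

The following two theorems are proved in Section \ref{sec:proof}.

\begin{theo}\label{theo:alg}
For a transitive Lie algebroid $\fg$ over a connected manifold $W$,
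the following are equivalent:
\begin{enumerate}
\item[(i)] $\fg$ is the basic Lie algebroid of a transversely complete
foliation.
\item[(ii)] There is a morphism from an integrable transitive Lie
algebroid to $\fg$ which covers a fiber bundle over $W$.
\item[(iii)] The monodromy group $\Lambda(\fg)$ has finite rank.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo:psg}
A complete pseudogroup of local isometries $\cH$ is equivalent to the
holonomy pseudogroup of a foliation with a complete bundle-like metric
if and only if $\Lambda(\fb(\cH))$ has finite rank.
\end{theo}

Since $\Lambda(\fg)$ lies in $V$ and embeds into a quotient of
$\pi_2(W)$, we obtain:

\begin{cor}
A transitive Lie algebroid over $W$ is basic if it is integrable, or
if $\pi_2(W)$ has finite rank. A complete pseudogroup of local
isometries comes from a Riemannian foliation of a complete manifold if
$\pi_2(W_0)$ has finite rank, or if the isotropy Lie algebra of
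$\fb(\cH)$ has trivial center.
\end{cor}

\begin{ex}\label{ex:t}
Let $W=(S^1\times S^2)\#(S^1\times S^2)$. Its fundamental group $\pi$
is free on two generators. For $t>1$, let $\fz$ be the flat line
bundle on which they act by $t$ and by $1$. Then $H_0(\pi;\fz)=0$, so
the Euler characteristic of $\pi$ shows that
$H^2(W;\fz)\cong H_1(\pi;\fz)$ is one-dimensional. Let $c$ be a closed
$\fz$-valued $2$-form which is not exact, and let
$\fg_t=T(W)\oplus\fz$ be the extension with curvature $c$.

Here $B$ is the universal cover of $W$. Since $H^2(\pi;\fz)=0$, the
form $c$ does not become exact on $B$. The $\pi$-module $H_2(B;\ZZ)$
is generated by the two spheres $\{\mathrm{pt}\}\times S^2$. By Lemma
\ref{lem:per}, $\Lambda(\fg_t)$ is thus a non-zero finitely generated
$\ZZ[t,t^{-1}]$-submodule of $\RR$. So $\fg_t$ is never integrable,
and {\em it is basic if and only if $t$ is algebraic}. For $t=2$ the
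monodromy group is not finitely generated. By (\ref{eq:fac}), neither
is the fundamental group of a leaf closure in any foliation which
realizes $\fg_2$.

To get a pseudogroup, take a finite good cover $(U_i)$ of $W$, and
write $c=d\beta_i$ and $\beta_i-\beta_j=du_{ij}$. The flat sections
$u_{ij}+u_{jk}-u_{ik}$ lie in some locally constant sheaf $\Gamma$ of
countable dense subgroups of $\fz$. Let $\cH_t$ be the pseudogroup on
$T=\coprod\fz|_{U_i}$ given by the maps $v\mapsto v+u_{ij}+\gamma$,
with $\gamma$ a section of $\Gamma$. It is complete. It preserves the
form $\alpha=\beta_i+dv$, hence the metric $|\alpha|^2$ plus a metric
of $W$, and its invariant vector fields are the sections of $\fg_t$.
As $W$ is compact, these fields have bounded length in any invariant
metric. A foliation with a complete bundle-like metric and holonomy
pseudogroup $\cH_t$ would therefore be transversely complete, with
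basic algebroid $\fg_t$. For transcendental $t$ no such foliation
exists.
\end{ex}

\section{Towers of torus bundles}\label{sec:tow}

This section is devoted to the following result.

\begin{theo}\label{theo:kill}
Let $B$ be a simply connected manifold and $\chi\in H^2(B;\QQ^r)$.
There is a fiber bundle $f\colon E\to B$, with $E$ simply connected
and $f^*\chi=0$, such that every diffeomorphism $g$ of $B$ with
$g^*\chi=a\chi$ for some $a\in GL_r(\QQ)$ is covered by a
diffeomorphism of $E$.
\end{theo}

A single torus bundle will not do, because $\chi$ may have unbounded
denominators and the matrices $a$ need not preserve a lattice. We use
torus bundles over larger and larger compact sets, and pass to a limit
in the manner of Mazur \cite{Maz}. For fibrations whose fiber is a
finite complex, smooth models were constructed by Casson and Gottlieb
\cite{CG}; our fibers are not of this kind.

A {\em tower} over $B$ consists of
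\begin{itemize}
\item compact codimension zero submanifolds $K_n\subset B$, possibly
with boundary, such that $K_n\subset\Int K_{n+1}$ and
$\bigcup K_n=B$,
\item fiber bundles $P_n\to K_n$ whose fibers are closed connected
manifolds, and
\item covering maps $j_n\colon P_n\to P_{n+1}|_{K_n}$ over $K_n$.
\end{itemize}
All the $P_n$ have the same dimension $d$. A {\em subtower} is
obtained by passing to a subsequence and composing the maps $j_n$.

Let $D$ be the closed unit ball of $\RR^{d+2}$. A {\em thickening} of
$j_n$ is an embedding
$$ e_n\colon P_n\times D\longrightarrow P_{n+1}\times\Int D\;,\qquad
   e_n(x,y)=(j_n(x),u(x)+\epsilon y)\;, $$
where $u\colon P_n\to\Int D$ is smooth and $\epsilon>0$ is constant. A
composite of thickenings is a thickening of the composite.

\begin{lem}\label{lem:thick}
Each $j_n$ has a thickening, and any two thickenings of $j_n$ are
isotopic through thickenings.
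\end{lem}

\begin{proof}
The pairs $(x,x')$ with $x\neq x'$ and $j_n(x)=j_n(x')$ form a compact
manifold $R$ of dimension $d$. Call $u$ separating if
$u(x)\neq u(x')$ on $R$. This is exactly the condition for $u$ to
define a thickening for all small $\epsilon$. Since $\epsilon$ can be
decreased by an isotopy, it suffices to find a separating map, and to
join any two separating maps $u_0,u_1$ by a path of such maps.

Embed $P_n$ into some $\RR^m$. For a small linear map
$A\colon\RR^m\to\RR^{d+2}$ put
$$ u_t(x)=(1-t)u_0(x)+tu_1(x)+t(1-t)Ax\;. $$
For $(x,x',t)\in R\times(0,1)$, the difference $u_t(x)-u_t(x')$
depends submersively on $A$. Since $R\times(0,1)$ has dimension $d+1$,
Sard's theorem shows that for almost every $A$ this difference has no
zeros. For the same reason $x\mapsto Ax$ is separating for almost
every small $A$.
\end{proof}

Choose a thickening of each $j_n$. The {\em limit} of the tower is the
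union $E$ of the manifolds $P_n|_{\Int K_n}\times\Int D$ along the
resulting open embeddings. As an increasing union of open submanifolds
it is Hausdorff and second countable. It comes with a surjective
submersion $E\to B$ with connected fibers.

\begin{prop}\label{prop:lim}
The limit of a tower is a fiber bundle over $B$. Up to isomorphism
over $B$, it does not depend on the thickenings, and does not change
on passing to a subtower.
\end{prop}

\begin{proof}
Let $U$ be an open ball in $\Int K_m$. Then $E|_U$ is the union of the
bundles $P_n|_U\times D$ for $n\geq m$. These have compact fibers, and
each lies in the interior of the next. Their boundaries form a locally
finite family of disjoint closed hypersurfaces, each of which submerses
onto $U$. Choose an Ehresmann connection on $E|_U$ tangent to all of
them. A horizontal curve cannot cross these hypersurfaces, so the
connection is complete and $E|_U$ is trivial.

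Let $(e_n)$ and $(e'_n)$ be two choices of thickenings. We construct
diffeomorphisms $h_n$ of $P_n\times D$ over $P_n$, isotopic to the
identity over $P_n$, such that
$$ h_{n+1}\circ e_n=e'_n\circ h_n\;. $$
Put $h_1=\id$, and suppose that $h_n$ is given. By Lemma
\ref{lem:thick}, $e_n$ is isotopic to $e'_n$, and hence to
$e'_n\circ h_n$, through embeddings into $P_{n+1}\times\Int D$ which
cover $j_n$. The velocity field of this isotopy is tangent to the
factor $D$. Since $P_n\times D$ is compact, it extends to a
time-dependent vector field tangent to this factor, with compact
support in $P_{n+1}\times\Int D$. Let $h_{n+1}$ be its flow at time
one. The $h_n$ together give an isomorphism between the two limits.

Finally, a subtower with the composite thickenings has the same limit
as the whole tower.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:kill}]
Represent $\chi$ by a closed $\RR^r$-valued $2$-form $\kappa$, and fix
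$o\in B$. Choose an exhaustion $(K_n)$ as above, with $K_n$ connected
and containing $o$, such that every loop in $K_n$ contracts in
$K_{n+1}$. Choose lattices $L_1\subset L_2\subset\cdots$ in $\RR^r$
with union $\QQ^r$, such that $L_n$ contains the periods of $\kappa$
on $K_{n+1}$. Both choices are possible because compact manifolds have
finitely generated $\pi_1$ and $H_2$.

Let $P_n$ be the set of pairs $(\gamma,v)$, where $\gamma$ is a
piecewise smooth path in $K_n$ starting at $o$ and $v\in\RR^r$, modulo
the following relation. We identify $(\gamma,v)$ with $(\gamma',v')$
if the two paths have the same end point and
$$ v'-v-\int_\Delta\kappa\in L_n $$
for a disk $\Delta$ in $K_{n+1}$ with boundary $\gamma'-\gamma$. This
is the usual construction of a principal $\RR^r/L_n$-bundle over $K_n$
with a connection of curvature $\kappa$; radial paths in charts
provide the local trivializations. The identity on pairs induces
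covering maps $j_n$, so we have a tower. Let $f\colon E\to B$ be its
limit. The form $\kappa$ becomes exact on each $P_n$, and each
$2$-cycle of $E$ lies in some $P_n\times D$. Hence $f^*\chi=0$.

Suppose that $g^*\chi=a\chi$, so that $g^*\kappa=a\kappa+d\mu$. Choose
a path $\tau$ from $o$ to $g(o)$, and write $\cdot$ for concatenation.
By Stokes' theorem, the formula
$$ (\gamma,v)\longmapsto
   \Big(\tau\cdot g\gamma,\;av+\int_\gamma\mu\Big) $$
defines a map $P_n\to P_m$ over $g$ as soon as $K_m$ contains $\tau$
and $g(K_{n+1})$, and $L_m$ contains $aL_n$. It is a covering on each
fiber. In the same way,
$$ (\gamma,v)\longmapsto
   \Big(\hat\gamma,\;a^{-1}\Big(v-\int_{\hat\gamma}\mu\Big)\Big)\;,
   \qquad \hat\gamma=g^{-1}(\tau^{-1}\cdot\gamma)\;, $$
defines a map $P_m\to P_l$ over $g^{-1}$ for all large $l$. The two
formulas are inverse to each other up to backtracking of paths, so
their composites in either order are the structure maps of the tower.

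Write $P_n^g$ for $P_n$ regarded as a bundle over $g(K_n)$ by means of
$g$. The $P_n^g$ form a tower with limit $g\circ f\colon E\to B$. For
sufficiently fast growing indices, the maps above give a tower
$$ P^g_{n_1}\longrightarrow P_{m_1}\longrightarrow P^g_{n_2}
   \longrightarrow P_{m_2}\longrightarrow\cdots\;, $$
whose odd terms are a subtower of $(P_n^g)$ and whose even terms are a
subtower of $(P_n)$. Proposition \ref{prop:lim} now yields a
diffeomorphism $\tilde g$ of $E$ with $f\circ\tilde g=g\circ f$.

The manifold $E$ is connected. Its universal cover is again a fiber
bundle over $B$ on which $\chi$ vanishes, and each $\tilde g$ lifts to
it. So we may replace $E$ by this cover.
\end{proof}

Note that the fibers of $f$ are connected, because $E$ is connected
and $B$ is simply connected. We do not claim that the lifts $\tilde g$
can be chosen to form a group action. A free group will make this
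unnecessary.

\section{Complete Maurer-Cartan forms}\label{sec:comp}

We return to a transitive Lie algebroid $\fg$ and to the notation of
Section \ref{sec:mc}. We first realize every countable subgroup of
$G_w$ as a holonomy group, and then show that a pseudogroup can be
recovered from this subgroup.

\subsection{Suspensions}

The next lemma and its proof are due to del Hoyo \cite{dH}.

\begin{lem}\label{lem:dH}
The total space of a fiber bundle over a complete Riemannian manifold
has a complete metric for which the projection is a Riemannian
submersion.
\end{lem}

\begin{proof}
On the fiber $F$ choose a metric and a proper function $\rho\geq0$
with $|d\rho|\leq1$. Take a locally finite cover of the base by
relatively compact open sets $U_i$, with trivializations near their
closures. The tubes $\bar U_i\times\rho^{-1}[n,n+1]$ are compact and
tend to infinity with $n$. We can therefore select inductively a
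disjoint family of tubes which contains infinitely many for each $i$,
and this family is locally finite. A metric making the projection a
Riemannian submersion amounts to a connection and a vertical metric,
and these can be patched by a partition of unity. So there is such a
metric which is the product metric on every selected tube. A path of
finite length eventually stays over a compact subset of some $U_i$,
and there it can cross only finitely many of the tubes selected for
$i$. Hence it stays in a compact set.
\end{proof}

A fiber metric on $\fg$ induces a quotient metric on $W$ through the
anchor. We call the fiber metric {\em complete} if this quotient
metric is complete. Any fiber metric becomes complete after
multiplication by $1+|d\rho|^2$, where $\rho$ is a proper function on
$W$.

\begin{prop}\label{prop:susp}
Suppose that $\Lambda(\fg)$ has finite rank. Fix a complete fiber
metric on $\fg$ and a countable subgroup $\Pi\subset G_w$. Then there
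are a connected complete Riemannian manifold $N$ and a non-singular
Maurer-Cartan form $\omega\colon T(N)\to\fg$, over a surjection
$p\colon N\to W$, such that
\begin{enumerate}
\item[(i)] the holonomy group of $\omega$ is $\Pi$, and
\item[(ii)] $\omega$ is isometric on the orthogonal complement of its
kernel.
\end{enumerate}
For a suitable $\Pi$ one can also arrange that
\begin{enumerate}
\item[(iii)] each leaf of $\Ker(\omega)$ is dense in a fiber of $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the splitting $\sigma$ orthogonal to $\fz$. By Lemma
\ref{lem:per}, the periods of $c$ span a finite-dimensional
$\QQ$-subspace of $V$, which we identify with $\QQ^r$. Integration of
$c$ is then a class $\chi\in H^2(B;\QQ^r)$. Since $R_g^*c=\ell_gc$,
each $\ell_g$ preserves this subspace, and $R_g^*\chi=\ell_g\chi$. Let
$f\colon E\to B$ be given by Theorem \ref{theo:kill}. All periods of
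$f^*c$ vanish, so $f^*c=d\beta$. On the simply connected manifold
$Y=E\times V$ put
$$ \alpha=\beta+dv\;,\qquad \omega_Y=\sigma\circ f^*\eta+\alpha\;. $$
By (\ref{eq:mc}), $\omega_Y$ is a Maurer-Cartan form. It is
non-singular because $f$ is a submersion and $\alpha$ is the identity
on the factor $V$.

Let $g\in J$, and let $\tilde g$ be a diffeomorphism of $E$ covering
$R_g$. The form $\ell_g\beta-\tilde g^*\beta$ is closed, hence equal
to $du$ for a function $u\colon E\to V$. The diffeomorphism
$$ \phi(e,v)=(\tilde g(e),\ell_gv+u(e)) $$
of $Y$ satisfies $\phi^*\alpha=\ell_g\alpha$. In other words it
preserves $\alpha$ as a $\fz$-valued form, and so it preserves
$\omega_Y$. We call such diffeomorphisms {\em symmetries}. They form a
group which contains the translations of $V$ and covers every $R_g$.

Fix $o\in Y$ over the base point of $B$. For a symmetry $\phi$, let
$[\phi]\in G_w$ be the class of $\omega_Y$ along a path from $o$ to
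$\phi(o)$. If $\phi$ covers $R_g$, then $[\phi]$ maps to $g\in J$.
Composing $\phi$ with translations multiplies $[\phi]$ by the classes
of arbitrary constant paths in $V$. By Lemma \ref{lem:per} (ii), every
element of $G_w$ is therefore of the form $[\phi]$.

(i) Choose symmetries $\phi_1,\phi_2,\ldots$ whose classes generate
$\Pi$. Let $S$ be the plane minus an infinite closed discrete set. Its
fundamental group $\Phi$ is free on countably many generators, and we
let these act on $Y$ by the $\phi_n$. Then $\Phi$ also acts on $E$ and
on $B$. Using the diagonal actions with the universal cover
$\tilde S$, we obtain fiber bundles
$$ N=(Y\times\tilde S)/\Phi\longrightarrow
   N_E=(E\times\tilde S)/\Phi\longrightarrow
   N_B=(B\times\tilde S)/\Phi\;. $$
The pull-back of $\omega_Y$ to $Y\times\tilde S$ descends to a
non-singular Maurer-Cartan form $\omega$ on $N$. We have
$\pi_1(N)\cong\Phi$, and the generators are sent to the classes
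$[\phi_n]$. So the holonomy group is $\Pi$.

(ii) Give $B$ the metric for which $\sigma\circ\eta$ is isometric. It
is $J$-invariant, and the quotient $B/J=W$ is complete, so $B$ is
complete. Its product with a complete metric of $S$ induces a complete
metric on $N_B$. Lemma \ref{lem:dH} gives a complete metric on $N_E$
for which $N_E\to N_B$ is a Riemannian submersion. Pull this metric
back to $N$ and add $|\alpha|^2$, where $\alpha$ is viewed as a
$\fz$-valued form. Then $T(N)$ is the orthogonal sum of the pull-backs
of $T(N_E)$ and $\fz$, and (ii) holds by construction.

A path of finite length in $N$ projects to a convergent path in $N_E$.
Near the limit, $N$ is a product with $V$ and $dv=\alpha-\beta$, with
$\beta$ bounded. So the $V$-component also has finite length, and the
path converges. Thus $N$ is complete.

(iii) Choose the $\phi_n$ so that they include a dense set of
translations of $V$ and cover a dense subset of $J$, and let $\Pi$ be
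generated by their classes. A closed saturated subset of $N$
corresponds to a closed $\Phi$-invariant subset $C\subset Y$ which is
saturated for $\Ker(\omega_Y)$. Such a set is invariant under all
translations, so $C=C'\times V$. Any path in a fiber of $f$ lifts to a
path in a leaf, by solving $dv=-\beta$. Since these fibers are
connected, $C'$ is the inverse image of a closed subset of $B$. The
latter is invariant under a dense subgroup of $J$, hence under $J$. So
$C$ is a union of fibers of $Y\to W$. Applied to the closure of a
leaf, this gives (iii).
\end{proof}

\begin{rem}\label{rem:tc}
Property (ii) has three consequences for $\cF=\Ker(\omega)$. The
metric of $N$ is bundle-like, because the transverse fields coming
from sections of $\fg$ have inner products which are constant on the
leaves. Every $\fg$-path lifts to a path in $N$ orthogonal to $\cF$,
with any prescribed initial point over its origin, because such a lift
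has bounded speed. And $\cF$ is transversely complete. Indeed, any
tangent vector is a value of a field $X+X'$, where $X$ is the
orthogonal lift of a compactly supported section of $\fg$, and $X'$ is
tangent to $\cF$ with compact support. This field preserves $\cF$ and
has bounded length, so it is complete.
\end{rem}

\subsection{Models}

Let $\theta\colon T(T)\to\fg$ be a Maurer-Cartan form over
$p\colon T\to W$ which is bijective on each fiber, and let $\omega$ be
a Maurer-Cartan form on another manifold $N$. A {\em lift} of $\omega$
is a locally defined map $\varphi$ from $N$ to $T$ with
$\varphi^*\theta=\omega$. The equation $\omega=\theta$ defines an
involutive distribution on $N\times_WT$ which projects isomorphically
onto $T(N)$. By the Frobenius theorem,
\begin{equation}\label{eq:germ}
\mbox{for $(x,y)\in N\times_WT$ there is a unique germ of a lift with
$\varphi(x)=y$.}
\end{equation}

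Suppose that $\theta$ is invariant under a pseudogroup $\cH$. An
{\em $\cH$-path} is a finite sequence of smooth paths in $T$, each
starting in the orbit in which the previous one ends. Applying
$\theta$ to the pieces and composing, we obtain its class in $G(\fg)$.
We call $(T,\cH,\theta)$ a {\em model} of $\fg$ if $\cH$ is complete
and every $\fg$-path lifts to an $\cH$-path, with any prescribed
initial point over its origin.

The {\em holonomy group} of a model at $o\in p^{-1}(w)$ is the
subgroup of $G_w$ formed by the classes of $\cH$-paths from $o$ to
$o$. It is countable. To see this, decompose the jumps of an
$\cH$-path into generators of $\cH$, and slide each jump within the
domain of its generator to a point of a fixed countable dense set.
This does not change the class, and there are only countably many
homotopy classes of paths between two points of $T$.

\begin{ex}\label{ex:mod}
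(1) Let $(N,\omega)$ be as in Proposition \ref{prop:susp}, let $T$ be
a complete transversal through the base point, and put
$\theta=\omega|_T$. The lifts of $\omega$ to $T$ are submersions which
define the foliation, and by (\ref{eq:germ}) they include the
projections along plaques. Hence the holonomy pseudogroup $\cH$
preserves $\theta$, and paths in $N$ correspond to $\cH$-paths with
the same class. By Remark \ref{rem:tc}, $(T,\cH,\theta)$ is a model
with holonomy group $\Pi$.

(2) A complete pseudogroup of local isometries which satisfies $(*)$
is a model of its algebroid of invariant vector fields. Indeed, given
a $\fg$-path, we can subdivide $I$ into finitely many intervals, on
each of which a lift to $T$ exists for a non-empty open set of initial
values in the relevant fiber of $p$. Every orbit in that fiber meets
this open set, so the lifts can be joined into an $\cH$-path with any
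initial point.
\end{ex}

The following is a variant of the classification of covering spaces.

\begin{prop}\label{prop:mod}
Two models of $\fg$ with the same holonomy group are equivalent, by an
equivalence which preserves the Maurer-Cartan forms.
\end{prop}

\begin{proof}
Let $(T,\cH,\theta)$ be a model, and let $\varphi,\varphi'$ be two
lifts of a Maurer-Cartan form, with the same domain. Consider the set
of points $x$ for which $\varphi(x)$ and $\varphi'(x)$ lie in one
orbit. It is open by (\ref{eq:germ}). It is also closed. For if $x$ is
a limit of such points $x_n$, completeness gives, for large $n$, an
element $h\in\cH$ with $h\varphi(x_n)=\varphi'(x_n)$ which is defined
on the image of a connected neighbourhood of $x$ containing $x_n$.
Then $h\varphi=\varphi'$ on this neighbourhood, by (\ref{eq:germ}).

The germs of lifts modulo $\cH$ thus form a Hausdorff \'etale space.
For a $\fg$-path, this shows that the final orbit of a lift is
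determined by the initial one. For a homotopy, the \'etale space over
$I^2$ has the lifting property for piecewise smooth paths, by the
definition of a model. The monodromy theorem then shows that homotopic
$\fg$-paths lead to the same final orbit. We obtain an action of
$G(\fg)$ on the set $T/\cH$, in which the class of an $\cH$-path
carries its initial orbit to its final orbit. Since $T/\cH$ is
connected, any two points are joined by an $\cH$-path, and the action
is transitive. The stabilizer of the orbit of $o$ is the holonomy
group.

If $(T',\cH',\theta')$ has the same holonomy group, there is therefore
an equivariant bijection $b\colon T/\cH\to T'/\cH'$ over $W$. Let
$\Psi$ be the collection of diffeomorphisms $\psi$ from open subsets
of $T$ to open subsets of $T'$ which satisfy $\psi^*\theta'=\theta$
and induce $b$ on orbits. Suppose that $b$ sends the orbit of $x$ to
that of $x'$. By (\ref{eq:germ}) there is a diffeomorphism $\psi$ on a
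connected neighbourhood of $x$ with $\psi(x)=x'$ and
$\psi^*\theta'=\theta$. It belongs to $\Psi$, as we see by applying
the equivariance of $b$ to paths from $x$. So the domains of the
elements of $\Psi$ cover $T$, and their images cover $T'$.

The collection $\Psi$ is stable under composition with $\cH$ and
$\cH'$. For $\psi_1,\psi_2\in\Psi$, the map $\psi_2^{-1}\psi_1$
preserves $\theta$ and every orbit, so by (\ref{eq:germ}) its germs
belong to $\cH$. Likewise $\psi_2\psi_1^{-1}\in\cH'$. Thus $\Psi$ is
an equivalence.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{theo:alg}]
(i)$\Rightarrow$(ii) The algebroid $T(N)$ is transitive and
integrable, and $T(N)\to\fb(N,\cF)$ covers a fiber bundle by Molino's
theorem.

(ii)$\Rightarrow$(iii) Let $\fg'\to\fg$ be such a morphism, over a
fiber bundle $N\to W$. We may assume that $N$ is connected. A source
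fiber of a Lie groupoid integrating $\fg'$ is a principal bundle over
$N$, hence a fiber bundle over $W$. It carries a Maurer-Cartan form
with values in $\fg'$, and so one with values in $\fg$. Now apply
Proposition \ref{prop:rank}.

(iii)$\Rightarrow$(i) Choose a complete fiber metric on $\fg$, and
take $(N,\omega)$ as in Proposition \ref{prop:susp}, with property
(iii). The foliation $\cF=\Ker(\omega)$ is transversely complete by
Remark \ref{rem:tc}. Its leaf closures are the fibers of $N\to W$, so
$\omega$ identifies its transverse vector fields with the sections of
$\fg$. That is, $\fb(N,\cF)\cong\fg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:psg}]
Suppose that $\cH$ comes from a foliation with a complete bundle-like
metric. The lift of this foliation to the bundle of transverse
orthonormal frames is transversely complete \cite{Mol88}, and its
basic Lie algebroid is $\fb(\cH)$. So the rank is finite by Theorem
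\ref{theo:alg}.

Conversely, suppose that the rank is finite. We shall need a frame
bundle with connected fibers. Embed $O(q)$ into $SO(q+1)$ by
$a\mapsto\mathrm{diag}(a,\det a)$, and put
$$ \hat T=\Fr(T)\times_{O(q)}SO(q+1)\;,\qquad
   W=W_0\times_{O(q)}SO(q+1)\;. $$
The manifold $W$ is connected, and $\hat T$ is the bundle of oriented
orthonormal frames of $T(T)\oplus\det T(T)$. The Levi-Civita
connection and a bi-invariant metric on $SO(q+1)$ give $\hat T$ a
metric for which $\hat T\to T$ is a Riemannian submersion. The lift
$\hat\cH$ of $\cH$ is a complete pseudogroup of local isometries of
$\hat T$, and its orbit closures are the fibers of $\hat T\to W$. The
fundamental vector fields, together with the horizontal lifts of the
$T(T)$-components of the $q+1$ frame vectors, are invariant and span
every tangent space. Thus $\hat\cH$ satisfies $(*)$. Let $\fg$ be its
algebroid of invariant vector fields.

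The differential of $\Fr(T)\times SO(q+1)\to\hat T$ induces a morphism
$$ \fb(\cH)\times T(SO(q+1))\longrightarrow\fg $$
over the principal bundle $W_0\times SO(q+1)\to W$. Condition (ii) of
Theorem \ref{theo:alg} holds for $\fb(\cH)$ on a component of $W_0$.
It therefore holds for $\fg$, and $\Lambda(\fg)$ has finite rank.

The metric of $\hat T$ gives a fiber metric on $\fg$. Multiply it by
$1+|d\rho|^2$, where $\rho$ is an $SO(q+1)$-invariant proper function
on $W$. This factor descends to an $\cH$-invariant function on $T$,
and we rescale the metric of $T$ accordingly. Then the fiber metric is
complete, and $\hat T\to T$ is still a Riemannian submersion.

By Example \ref{ex:mod} (2), $\hat\cH$ is a model of $\fg$. Apply
Proposition \ref{prop:susp} to its holonomy group $\Pi$. We get a
foliation $\cF$ of a manifold $N$ with a complete bundle-like metric.
By Example \ref{ex:mod} (1) and Proposition \ref{prop:mod}, the
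holonomy pseudogroup of $\cF$ is equivalent to $\hat\cH$. The
equivalence preserves the Maurer-Cartan forms, so it is isometric.
Hence $\cF$ is defined by local Riemannian submersions to $\hat T$,
with transition maps in $\hat\cH$. Their composites with $\hat T\to T$
define a foliation $\cF'\supset\cF$, for which the metric of $N$ is
again bundle-like.

It remains to identify the holonomy pseudogroup of $\cF'$. Recall that
an atlas of submersions with transition maps in a pseudogroup induces
an equivalence with the holonomy pseudogroup exactly when the
evaluation map, defined on the space of germs of the maximal atlas, is
surjective with connected fibers. Let $Z$ be this space of germs for
$\cF$. Composition with $\hat T\to T$ identifies $Z$ with the space of
germs for $\cF'$, because a germ of $\hat\cH$ is determined by its
source and the germ of $\cH$ which it covers. Both $Z\to\hat T$ and
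$\hat T\to T$ are surjective submersions with connected fibers, and
hence so is their composite. Thus the holonomy pseudogroup of $\cF'$
is equivalent to $\cH$.
\end{proof}

\begin{rem}\label{rem:closed}
If $W$ is closed and simply connected, one can also say when $N$ may
be taken closed. This is possible if and only if some closed connected
manifold $F$ carries a non-singular $\fk$-valued Maurer-Cartan form
with dense leaves. For necessity, take a leaf closure. For
sufficiency, choose a torus bundle $W_1\to W$ with $W_1$ simply
connected and $\pi_2(W_1)$ finite. By (\ref{eq:int}), the pull-back
algebroid of $\fg$ over $W_1$ is the Atiyah algebroid of a principal
bundle with connected structure group. Let $W_2$ be a reduction of
this bundle to a maximal compact subgroup. Over $W_2$ the pull-back
algebroid is $T(W_2)\times\fk$, so we get a non-singular Maurer-Cartan
form
$$ T(W_2\times F)\longrightarrow T(W_2)\times\fk\longrightarrow\fg $$
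on a closed manifold, and its kernel is transversely complete. The
closure of a leaf has the form $C\times F$, where $C$ is closed in a
fiber of $W_2\to W$. The kernel projects onto the tangent spaces of
this fiber, so $C$ is also open in it. The fiber is connected, hence
equal to $C$, and the basic Lie algebroid is $\fg$.
\end{rem}

\end{document}
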